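# The Exact Price of Node Privacy for Block Graphons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the minimax risk of estimating a bounded $k$-block graphon from one sparse $n$-vertex graph under $\varepsilon$-node differential privacy. When block sizes are arbitrary, privacy adds $k^2/(n\varepsilon)$ to the squared error, for all $n$, $k$, $\varepsilon$ and all sparsity levels. This price is caused by small blocks. For $k\le\sqrt n$, once every block has mass a squared logarithm above $k/(n\varepsilon)$, the price drops by a factor of $k$ to $k/(n\varepsilon)$, which is again tight. Both upper bounds are oracle inequalities that improve the main theorem of Borgs, Chayes, Smith and Zadik. They rest on a general technique that lets a private algorithm query a denoised graph many times while paying the statistical error only once.

## 1 Introduction

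A block model summarizes a network by the sizes of a few groups and the connection rates between them. We ask how accurate this summary can be when it must hide all the relationships of any one person.

**Graphons and Node Privacy.** Let $W$ be a bounded graphon with $\int W=1$. The graph $G_n(\rho W)$ is drawn by giving the vertices independent uniform labels $x_i\in[0,1]$ and joining each pair independently with probability $\rho W(x_i,x_j)$. An estimate of $W$ is judged by its squared $\delta_2$ distance, the $L_2$ error after the best relabeling.

The node distance $d_v(G,G')$ is the least number of vertices outside of which $G$ and $G'$ agree. An algorithm is *$\varepsilon$-node-DP* if the probability of any set of outputs changes by a factor of at most $e^\varepsilon$ between graphs at distance one [DMNS06].

**Earlier Bounds.** Improving on [BCS15], Borgs, Chayes, Smith and Zadik [BCSZ18] obtained, under conditions on $\rho$ and $\varepsilon$, squared error of order
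$$\text{agnostic and sampling errors}+\frac kn+\frac{\log k}{\rho n}+\frac{k^2}{\rho n^2}+\frac{k^2\log n}{n\varepsilon}+\frac1{n^2\rho^2\varepsilon^2}.\tag{1}$$
The terms without $\varepsilon$ match the nonprivate upper bound of [KTV17]. For blocks of comparable size they proved a lower bound of $1/(n\varepsilon)^2$, and they asked whether $k^2\log n/(n\varepsilon)$ is necessary.

Chen et al. [CDd+24] attained the same privacy term in polynomial time for fixed $k$ and removed the last term of (1) under mild conditions. They also showed that constant error requires $n\varepsilon=\Omega(k^2)$. Related work treats the edge density [SU19, CDHS24] and the recovery of community labels [KZ26, MDFL26].

### 1.1 Contributions

**Arbitrary Block Sizes.** Our first result settles the question for the class of step graphons studied in [KTV17].

**Theorem 1 (Informal).** *For all parameters, the last two terms of (1) can be replaced by $k^2/(n\varepsilon)$. The minimax risk over $k$-block graphons with arbitrary block sizes is*
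$$\Theta\Big(\min\Big\{1,\ \sqrt{\frac kn}+\frac{\log k}{\rho n}+\frac{k^2}{\rho n^2}+\frac{k^2}{n\varepsilon}\Big\}\Big).$$

**Large Blocks.** The hard instances have blocks of mass about $k/(n\varepsilon)$. Above that mass, the cost of the $k^2$ connection rates decays quickly, and only the cost of the $k$ block sizes remains.

**Theorem 2 (Informal).** *Let $k\le\sqrt n$. For blocks of mass at least $p$, the last two terms of (1) can be replaced by $k/(n\varepsilon)+\exp(-c\sqrt{n\varepsilon p/k})$. The term $k/(n\varepsilon)$ is necessary whenever $p\le1/(4k)$.*

For blocks of comparable size, the price is therefore $\Theta(k/(n\varepsilon))$ once $n\varepsilon\ge Ck^2\log^2k$. This improves both bounds of [BCSZ18] polynomially.

**Scope.** For comparable blocks in the window $k^2\ll n\varepsilon\ll k^2\log^2k$, we determine only the order of the logarithm of the risk. Our lower bounds use unequal blocks, so we claim no optimality for exactly equal ones. Our algorithms, like those of [BCSZ18], are inefficient. Unlike that paper, we do not track the dependence on $\|W\|_\infty$.

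## 2 Notation and Preliminaries

Fix $\Lambda\ge2$. Constants $C,c>0$ depend only on $\Lambda$ and may change from line to line. Throughout, $2\le k\le n$ and
$$N=n\varepsilon,\qquad \sigma_0^2=\frac{\log k}{\rho n}+\frac{k^2}{\rho n^2}.$$

**Block Graphons.** A graphon is *$k$-block* if it is constant on the products of the parts of a measurable partition of $[0,1]$ into at most $k$ parts. The *mass* of a block is its measure. All $n\times n$ matrices are symmetric and are identified with graphons having $n$ equal blocks.

**Distances between Graphons.** Let
$$D_\eta(U,V)^2=\inf_\pi\iint\big(U(x,y)-V(x',y')\big)^2\,d\pi(x,x')\,d\pi(y,y'),$$
where $\pi$ has total mass at least $1-\eta$ and marginals dominated by Lebesgue measure. Then $D_0=\delta_2$ (see [Jan13]). Gluing couplings gives $D_{\eta+\eta'}(U,V)\le D_\eta(U,X)+D_{\eta'}(X,V)$. Changing an $\eta$ fraction of the rows, or changing the block masses by $\eta$ in $\ell_1$, moves a graphon bounded by $2\Lambda$ by at most $C\sqrt\eta$.

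Put $\operatorname{nor}(V)=\min\{V/\!\int V,\Lambda\}$ and $\operatorname{nor}(0)=1$. If $\int W=1$, $W\le\Lambda$ and $\gamma\in[1/4,2]$, then $|\int V-\gamma|\le\delta_2(V,\gamma W)$ implies
$$\delta_2(\operatorname{nor}(V),W)\le C\,\delta_2(V,\gamma W).\tag{2}$$

**Matrices.** For $S\subseteq[n]$ let $\langle X,Y\rangle_S=n^{-2}\sum_{i,j\in S}X_{ij}Y_{ij}$, with seminorm $\|X\|_S$. We omit $S$ when $S=[n]$. For $S'\subseteq S$ let $\|X\|_{S,S'}^2=\|X\|_S^2-\|X\|_{S'}^2$. The norm of row $i$ is $|X_i|=(n^{-1}\sum_jX_{ij}^2)^{1/2}$. A set is *$\eta$-large* if it misses at most $\eta n$ vertices. The distance $d_v$ applies to matrices as well as graphs.

**Agnostic and Sampling Errors.** Let $a_{k,p}(W)$ be the $L_2$ distance from $W$ to the $k$-block graphons whose blocks all have mass at least $p$. For $p\le1/k$ it is at most the agnostic error of [BCSZ18]. Let $H_{ij}=W(x_i,x_j)$ for $i\ne j$, let $H_{ii}=0$, and put $s_n(W)^2=\mathbb E\,\delta_2(H,W)^2$. For $k$-block $W$, comparing block masses with their sample frequencies gives $s_n(W)^2\le C\sqrt{k/n}$.

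In the proofs of upper bounds we condition on the labels, fix a $k$-block matrix $Q^*$ with entries in $[0,\Lambda]$, and put
$$\sigma=\sigma_0+\|H-Q^*\|+\delta_2(H,W).$$
Unless stated otherwise, $Q^*_{ij}=V(x_i,x_j)$ for a near-optimal $k$-block approximation $V$ of $W$. Then $\mathbb E\sigma^2\le C(a_{k,0}^2+s_n^2+\sigma_0^2)$.

Our outputs take values in $[0,\Lambda]$, and $1/n\le C\sigma_0^2$. We may therefore assume that $\sigma$ is below a small constant and discard events of probability $O(1/n)$. Under this assumption, we call $G$ *typical* if the conclusions of Lemma 5.1 and, when $k\le\sqrt n$, Lemma 6.2 hold.

## 3 Private Graphon Estimation

**Model.** We observe $G\sim G_n(\rho W)$, with adjacency matrix $A$, where $\int W=1$, $0\le W\le\Lambda$ and $\rho\le1/\Lambda$. Privacy is required on all graphs. The algorithms of Theorems 3.1 and 3.2 are not given $\rho$.

### 3.1 Main Algorithm

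The algorithm has three steps, specified in Section 7.

1. For dyadic values of $z$, release one bit indicating whether a denoised version of $G$ has an isolated cluster of roughly $zn$ vertices.
2. Turn these bits into a prior on the orders of magnitude of the block masses.
3. Starting from the constant graphon, repeatedly select a local modification using this prior, doubling the privacy budget each time.

The first step lets each modification be described with $O(k^2)$ bits, however small the target error is.

**Main Results.**

**Theorem 3.1.** *For every $\varepsilon>0$ there is an $\varepsilon$-node-DP algorithm with $k$-block output $\widehat W$ such that, for all $W$ and $\rho$ as above,*
$$\mathbb E\,\delta_2(\widehat W,W)^2\le C\Big(a_{k,0}(W)^2+s_n(W)^2+\sigma_0^2+\frac{k^2}{N}\Big).$$

For a minimum block mass $p$, write $\nu=Np/k$.

**Theorem 3.2.** *Let $k\le\sqrt n$, $0<p\le1/k$ and $\varepsilon>0$. There is an $\varepsilon$-node-DP algorithm with $k$-block output $\widehat W$ such that, for all $W$ and $\rho$ as above,*
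$$\mathbb E\,\delta_2(\widehat W,W)^2\le C\Big(a_{k,p}(W)^2+s_n(W)^2+\frac kn+\sigma_0^2+\frac kN+e^{-c\sqrt\nu}\Big).$$

When $\varepsilon\le1$, the condition $k\le\sqrt n$ loses nothing, since otherwise $\nu<1$. Projecting $\widehat W$ onto graphons with $k$ equal blocks gives both bounds with the output format and agnostic error of [BCSZ18].

**The $k$-Block Estimation Rate.** Let $\mathcal R(k,p)$ be the minimax value of $\mathbb E\,\delta_2^2$ over $\varepsilon$-node-DP algorithms, which may know $\rho$, and over normalized $k$-block graphons bounded by $\Lambda$ with all masses at least $p$. Put $\mathcal R_0=\sqrt{k/n}+\sigma_0^2$.

**Theorem 3.3.** *For $0\le p\le1/(4k)$,*
$$\mathcal R(k,p)\ge c\min\Big\{1,\ \mathcal R_0+\frac kN+\frac{k^2}Ne^{-C\nu}\Big\}.$$

For $p=0$, the nonprivate part of this bound appears in [KTV17] with $1$ in place of $\log k$. An exponent linear in $\nu$ is attainable at the expense of the other terms.

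**Proposition 3.4.** *For $0<p\le1/k$, we have $\mathcal R(k,p)\le C\big((\mathcal R_0+k/N)^{1/4}+e^{-c\nu}\big)$.*

Since $k/N=p/\nu$, these bounds combine as follows.

**Corollary 3.5.** *Let $0\le p\le1/(4k)$.*

1. *If $\nu\le1$, and in particular if $p=0$, then $\mathcal R(k,p)=\Theta(\min\{1,\mathcal R_0+k^2/N\})$.*
2. *If $k\le\sqrt n$ and $\nu\ge C\log^2(1/p)$, then $\mathcal R(k,p)=\Theta(\min\{1,\mathcal R_0+k/N\})$.*
3. *If $p=1/(4k)$, then $\log\frac1{\mathcal R(k,p)}=\Theta\big(\min\{\frac N{k^2},\log\frac1{\mathcal R_0+k/N}\}\big)$ whenever this minimum exceeds a large constant.*

## 4 A General Denoising Technique

The inverse sensitivity mechanism turns a robust estimator into a private one [AD20, AUZ23, HKMN23]. If it is applied repeatedly, each application sees a different estimate, and the statistical errors add up. The next proposition arranges for all rounds to see the same estimate, apart from a shrinking set of vertices.

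Let $\kappa=1/(20\Lambda)$ and $\eta_t=\kappa4^{-t}$. A *protocol* consists of finite sets $\mathcal M_1,\dots,\mathcal M_L$ and maps $f_t$ sending $t$-tuples of matrices with entries in $[0,2\Lambda]$ to $\mathcal M_t$.

**Proposition 4.1.** *Let $k\le\sqrt n$. For every protocol and all $\varepsilon_1,\dots,\varepsilon_L>0$, there is a $(\sum_t\varepsilon_t)$-node-DP algorithm with outputs $m_t\in\mathcal M_t$ and the following property. For typical $G$ there is a random time $t^*\in\{0,\dots,L\}$ with*
$$\mathbb P(t^*<t)\le\sum_{s\le t}|\mathcal M_s|\,e^{-\varepsilon_s\eta_sn/4}\qquad(t\le L),$$
*and there are $\gamma\in[1/4,2]$ and matrices $Q,Q_1,\dots,Q_{t^*}$ with entries in $[0,2\Lambda]$ such that*
$$\|Q-\gamma Q^*\|\le C\sigma,\qquad d_v(Q_t,Q)\le40\eta_tn,\qquad m_t=f_t(Q_1,\dots,Q_t)\quad(t\le t^*).$$

The constant $C$ does not depend on the number of rounds.

## 5 Auxiliary Lemmata

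**Lemma 5.1.** *With probability $1-O(1/n)$, every matrix $X=(Q-\gamma Q^*)1_{S\times S}$, with $Q$ a real $k$-block matrix, $\gamma\in\mathbb R$ and $S\subseteq[n]$, satisfies*
$$|\langle A/\rho-H,X\rangle|\le C(\sigma_0\|X\|+\sigma_0^2\|X\|_\infty).$$

*Proof.* Fix $S$ and the partition of $Q$. The matrices $X$ then form a linear space of dimension at most $k^2$. Its unit ball for the norm $\max\{\|X\|/\sigma_0,\|X\|_\infty\}$ has a $1/2$-net of size at most $5^{k^2}$.

Put $h=\rho n^2\sigma_0^2=n\log k+k^2$. At a net point, $\sum_{i<j}(A_{ij}-\rho H_{ij})X_{ij}$ has variance at most $\Lambda h$ and terms bounded by $1$. By Bernstein's inequality, its absolute value exceeds $Ch$ with probability at most $2e^{-10h}$. There are at most $2^nk^n5^{k^2}\le e^{2h}$ net points in all. The supremum over each ball is at most twice the maximum over its net. ∎

For a graph $G'$ with adjacency matrix $A'$, let $\hat\rho(G')$ be the minimum of $\langle A',1\rangle_S$ over $\kappa$-large $S$, rounded up to a power of two. If the minimum is zero, set $\hat\rho=1$. For typical $G$,
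$$d_v(G,G')\le\kappa n\quad\Longrightarrow\quad\gamma:=\rho/\hat\rho(G')\in[1/4,2].\tag{3}$$
Indeed, $|\langle H,1\rangle-1|\le\sigma$, and deleting $2\kappa n$ vertices lowers $\langle H,1\rangle$ by at most $1/5$. By Lemma 5.1, $\langle A,1\rangle_S\in[\rho/2,2\rho]$ for all $2\kappa$-large $S$. The minimum for $G'$ therefore lies in the same interval.

Let $\mathcal Q$ be the set of $k$-block matrices with entries in $[0,2\Lambda]$. Given $G'$ and a number $\hat\rho$, define
$$\operatorname{loss}_S(Q)=\|Q\|_S^2-2\langle A'/\hat\rho,Q\rangle_S,\qquad \operatorname{def}(Q,S)=\max_{S'\subseteq S,\ Q'\in\mathcal Q}\big[\operatorname{loss}_{S'}(Q)-\operatorname{loss}_{S'}(Q')\big].$$

**Lemma 5.2.** *Suppose $G$ is typical, $G'$ agrees with $G$ on $S_0$, and $\gamma=\rho/\hat\rho\in[1/4,2]$. Then $\operatorname{def}(\gamma Q^*,S_0)\le C\sigma^2$. Moreover, for all $Q\in\mathcal Q$ and all $S$,*
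$$\|Q-\gamma Q^*\|_{S\cap S_0}^2\le2\operatorname{def}(Q,S)+C\sigma^2.$$

*Proof.* For $S'\subseteq S_0$ put $u=\|Q-\gamma Q^*\|_{S'}$. Lemma 5.1 gives
$$\operatorname{loss}_{S'}(Q)-\operatorname{loss}_{S'}(\gamma Q^*)=u^2-2\gamma\langle A/\rho-Q^*,Q-\gamma Q^*\rangle_{S'}\ge u^2/2-C\sigma^2.$$
Both claims follow. ∎

**Lemma 5.3.** *Given countably many graphons $Y$ with weights $w(Y)$ of sum at most one, there is an $\varepsilon'$-node-DP choice $\widehat Y$ among them such that, for typical $G$ and every $Y$,*
$$\mathbb E\,\delta_2(\widehat Y,W)^2\le C\Big(\delta_2(Y,W)^2+\sigma^2+\frac{1+\log(1/w(Y))}{n\varepsilon'}\Big).$$

*Proof.* For each $G'$, take $\hat\rho=\hat\rho(G')$, minimize $\operatorname{def}(Q,S)+|S^c|/n$, and set $W(G')=\operatorname{nor}(Q)$. By (2), (3) and Lemma 5.2,
$$\delta_2(W(G'),W)^2\le C\big(\sigma^2+d_v(G,G')/n\big).$$
This also holds, trivially, when $d_v(G,G')>\kappa n$. The score
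$$s(Y)=\min_{G'}\big[d_v(G,G')+n\,\delta_2(Y,W(G'))^2\big]$$
has sensitivity one. By the triangle inequality, each of $s(Y)/n$ and $\delta_2(Y,W)^2$ is at most $C$ times the other plus $C\sigma^2$.

Sample $\widehat Y$ with probability proportional to $w(Y)e^{-\varepsilon's(Y)/2}$ [MT07]. Then $s(\widehat Y)$ exceeds $s(Y)+2(\log(1/w(Y))+u)/\varepsilon'$ with probability at most $e^{-u}$. Integrate over $u$. ∎

## 6 Proof of Proposition 4.1

**Key Lemmata.** We first give the inverse sensitivity mechanism a memory. Let $g_t$ be arbitrary maps from $t$-tuples of graphs to $\mathcal M_t$. Say that $(m_1,\dots,m_t)$ *fits* $G$ if there are graphs $G_1,\dots,G_t$ and $G_{t+1}=G$ with
$$m_s=g_s(G_1,\dots,G_s),\qquad d_v(G_s,G_{s+1})\le\eta_sn/2\qquad(s\le t).$$
The empty sequence fits every graph.

**Lemma 6.1.** *There is an $\varepsilon_t$-node-DP choice of $m_t$ such that, if $(m_1,\dots,m_{t-1})$ fits $G$, then $(m_1,\dots,m_t)$ fits $G$ except with probability at most $|\mathcal M_t|e^{-\varepsilon_t\eta_tn/4}$.*

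*Proof.* Score $m$ by the distance from $G$ to the graphs that $(m_1,\dots,m_{t-1},m)$ does not fit, capped at $\eta_tn/2$. Sample with probability proportional to $e^{\varepsilon_t\cdot\mathrm{score}/2}$. If $G_1,\dots,G_{t-1}$ witness the earlier fit, then $m=g_t(G_1,\dots,G_{t-1},G)$ attains the cap. Every message that does not fit $G$ has score zero. ∎

The next lemma adapts the telescoping argument for exponential weights (see [Cat04]). Fix $\hat\rho$. Let $\mathcal Q'\subseteq\mathcal Q$ consist of the matrices whose entries are multiples of $1/n$. Since $k\le\sqrt n$, we have $\log|\mathcal Q'|\le Cn\log k$. Put $\beta=1/(16\Lambda)$, and let $P_S$ be the distribution on $\mathcal Q'$ proportional to
$$\exp\Big(-\beta\sum_{i<j;\ i,j\in S}(\hat\rho Q_{ij}^2-2Q_{ij}A_{ij})\Big).$$
Let $\widehat Q_S$ be its mean with the diagonal set to zero. It depends only on $\hat\rho$ and the graph induced on $S$.

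**Lemma 6.2.** *With probability $1-O(1/n)$, the following holds for every power of two $\hat\rho$ with $\gamma=\rho/\hat\rho\in[1/4,2]$. There is a set function $F$ with $F(\emptyset)=0$ and $F([n])\le C\sigma^2$ such that, whenever $S'\subseteq S$ and $S'$ is $\eta$-large,*
$$\|\widehat Q_S-\gamma H\|_{S,S'}^2\le F(S)-F(S')+C\sigma^2\sqrt\eta.\tag{4}$$

*Proof.* There are at most four values of $\hat\rho$, so fix one. For a pair $e$ write $d_e=Q_e-\gamma H_e$ and $\xi_e=A_e-\rho H_e$. Let $Z_S$ be the average over $\mathcal Q'$ of $\exp(-\beta\sum_{e\subseteq S}(\hat\rho d_e^2-2d_e\xi_e))$. These weights are proportional to $P_S$. Define
$$F(S)=-\frac{4\log Z_S}{\beta\hat\rho n^2}.$$

For $|\lambda|\le1$ we have $\mathbb Ee^{\lambda\xi_e}\le e^{\rho H_e\lambda^2}$. Hence $\mathbb Ee^{\pm2\beta d_e\xi_e}\le e^{\beta\hat\rho d_e^2/2}$.

Let $\mathcal E$ be the set of pairs inside $S$ but not inside $S'$. Their edges are independent of $P_{S'}$, so
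$$M=\mathbb E_{Q\sim P_{S'}}\exp\Big(\sum_{e\in\mathcal E}\big(2\beta d_e\xi_e-\tfrac12\beta\hat\rho d_e^2\big)\Big)$$
has expectation at most one. Jensen's inequality gives
$$M=\frac{Z_S}{Z_{S'}}\,\mathbb E_{Q\sim P_S}\exp\Big(\tfrac12\beta\hat\rho\sum_{e\in\mathcal E}d_e^2\Big)\ge\frac{Z_S}{Z_{S'}}\exp\Big(\tfrac14\beta\hat\rho n^2\|\widehat Q_S-\gamma H\|_{S,S'}^2\Big).$$
There are $\binom nm2^m$ pairs $(S,S')$ with $|S'^c|=m\ge1$. By Markov's inequality, with probability at least $1-1/n$ all of them satisfy $\log M\le\log(n^2\binom nm2^m)\le C\sqrt{mn}$. This proves (4), the case $m=0$ being trivial.

Finally, take $Q$ to be $\gamma Q^*$ rounded down. With probability at least $1-1/n$,
$$-2\sum_ed_e\xi_e\le\tfrac12\hat\rho\sum_ed_e^2+\beta^{-1}\log n.$$
Keeping only this term of $Z_{[n]}$ gives $F([n])\le C\sigma^2$. ∎

**Construction.** Let $b$ be the least power of four with $b\eta_1\ge1$, so $b\ge256$. Given graphs $G_1,G_2,\dots$, use $\hat\rho=\hat\rho(G_1)$ throughout. At time $t$, compute the matrices $\widehat Q_S$ from $G_t$. Choose a $2\eta_t$-large set $S$ minimizing
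$$\operatorname{osc}(S)=\max\big\{\|\widehat Q_S-\widehat Q_{S'}\|_{S',S''}:\ S''\subseteq S'\subseteq S,\ S''\text{ is }b\eta_t\text{-large}\big\},$$
and put $\widetilde Q_t=\widehat Q_S$.

Let $Q_1=\widetilde Q_1$. For $t\ge2$ put $z=\lfloor20\eta_tn\rfloor$, and choose a set $O$ of $5z$ vertices minimizing $\|Q_{t-1}-\widetilde Q_t\|_{O^c}$. Let $Q_t$ equal $Q_{t-1}$ on $O^c\times O^c$ and $\widetilde Q_t$ elsewhere.

Run Lemma 6.1 with $g_t(G_1,\dots,G_t)=f_t(Q_1,\dots,Q_t)$. Privacy follows by composition. Let $t^*$ be the last time up to which every prefix of the output fits $G$. If $t^*=0$, take $\gamma=1$ and $Q=Q^*$. Otherwise fix graphs witnessing the fit at time $t^*$. They satisfy $d_v(G_t,G)\le\eta_tn$, so (3) applies. Write $U=\gamma H$.

**Accuracy of One Round.** Let $\bar F(\eta)$ be the minimum of $F$ over $\eta$-large sets. This function is nonincreasing. It lies in $[-C\sigma^2,C\sigma^2]$, the lower bound being (4) with $S'=\emptyset$. By telescoping, the numbers
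$$\Delta_t=\bar F(\eta_t)-\bar F(b\eta_t)+C\sigma^2\sqrt{\eta_t}$$
have sum $O(\sigma^2)$.

Take a set attaining $\bar F(\eta_t)$, and remove at most $\eta_tn$ vertices so that $G_t$ and $G$ agree on the rest. Call the result $S^\circ$. Let $S''\subseteq S'\subseteq S^\circ$ be $b\eta_t$-large. One use of (4) gives $F(S')\le\bar F(\eta_t)+C\sigma^2\sqrt{\eta_t}$. A second gives $\|\widehat Q_{S'}-U\|_{S',S''}^2\le\Delta_t$.

Thus $\operatorname{osc}(S^\circ)\le2\sqrt{\Delta_t}$, and the chosen set $S$ satisfies the same bound. The set $S_t=S\cap S^\circ$ is $4\eta_t$-large. Comparing $\widetilde Q_t$ with $\widehat Q_{S_t}$ yields
$$\|\widetilde Q_t-U\|_{S_t,S''}^2\le9\Delta_t\qquad\text{for all }b\eta_t\text{-large }S''\subseteq S_t.\tag{5}$$

**Combining the Rounds.** Taking $S''=\emptyset$ gives $\|Q_1-U\|_{S_1}^2\le9\Delta_1$. For $t\ge2$ put
$$Y=S_{t-1}\cap S_t,\qquad K=Y\setminus O,\qquad X=Q_{t-1}-\widetilde Q_t.$$
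Then $|Y^c|\le z$, $|Y\cap O|\ge4z$, and $K$ is $120\eta_t$-large.

Let $J$ be a uniformly random $z$-subset of $Y\cap O$. The set $K\cup J$ misses at most $5z$ vertices. By the choice of $O$,
$$\|X\|_{O^c}^2\le\mathbb E\|X\|_{K\cup J}^2\le\|X\|_K^2+\tfrac14\|X\|_{Y,K}^2.$$
Therefore $\|X\|_{O^c,K}^2\le\frac12\|Q_{t-1}-U\|_{Y,K}^2+\frac12\|\widetilde Q_t-U\|_{S_t,K}^2$. Since $Q_t=\widetilde Q_t+X1_{O^c\times O^c}$, (5) gives
$$\begin{aligned}\|Q_t-U\|_{S_t}^2&\le\|Q_{t-1}-U\|_K^2+2\|\widetilde Q_t-U\|_{S_t,K}^2+2\|X\|_{O^c,K}^2\\&\le\|Q_{t-1}-U\|_{S_{t-1}}^2+27\Delta_t.\end{aligned}$$

Let $Q$ equal $Q_{t^*}$ on $S_{t^*}\times S_{t^*}$ and $U$ elsewhere. Summing over $t$ gives $\|Q-U\|\le C\sigma$, and hence $\|Q-\gamma Q^*\|\le C\sigma$. Finally,
$$d_v(Q_t,Q)\le100n\sum_{s>t}\eta_s+4\eta_{t^*}n\le40\eta_tn.\qquad∎$$

## 7 Proof of Theorem 3.1

Put $\delta^2=k^2/N$. We may assume that $\delta$ is below a small constant. By lowering $\varepsilon$ to $k^2$ if necessary, we may also assume $\delta^2\ge1/n$.

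**Definitions and Notation.** A *scale* is a power of two in $[\delta^2/k,1]$. For a scale $z$ put
$$r_z=\frac{\delta}{\sqrt{kz}},\qquad \beta_z=\min\Big\{\frac z8,\Big(\frac{r_z}{16\Lambda}\Big)^2\Big\}.$$
Note that $\beta_z\le\delta$. A vertex $i$ is *$z$-isolated* in a matrix $M$ if fewer than $32k^2zn$ vertices $j$ satisfy $|M_i-M_j|\le r_z$. The matrix *flags* $z$ if at least $zn/2$ vertices are $z$-isolated.

**Lemma 7.1.** *Let $U$ be a $k$-block matrix and let $\tau=\|Q-U\|$. Suppose that some scales $z$ are tested, each on a matrix $Q^z$ with $d_v(Q^z,Q)\le\beta_zn$. All entries lie in $[0,2\Lambda]$. Call a scale excluded if it is tested and not flagged.*

1. *At most $Ck(\log k+\tau^2/\delta^2)$ tested scales are flagged.*
2. *There is a $k$-block matrix $U'$, with entries among those of $U$, such that $\|U'-U\|\le C(\tau+\delta)$. Each of its block masses is below $2\delta^2/k$ or lies in $[z,4z)$ for a scale $z$ that is not excluded.*

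*Proof.* Put $u_i=|Q_i-U_i|$. Outside a set of at most $zn/8$ altered vertices, $|Q^z_i-U_i|\le u_i+r_z/8$.

(1) Suppose that no block has mass in $[z/(8k),64k^2z]$, and that fewer than $zn/8$ vertices have $u_i>r_z/8$. Discard those vertices, the altered vertices, and the blocks of mass below $z/(8k)$. Fewer than $zn/2$ vertices are discarded. Two remaining vertices of one block are within $r_z/2$ in $Q^z$. So no remaining vertex is isolated, and $z$ is not flagged.

The first supposition fails for $O(k\log k)$ scales. A scale where the second fails contributes at least $\delta^2/(8k)$ to
$$\sum_z\frac{r_z^2}n\,\#\{i:u_i>r_z/8\}\le128\tau^2,$$
where the inequality sums a geometric series for each $i$.

(2) Let $p_a$ be the mass of block $a$, and let $d(a,a')$ be the distance between the corresponding rows of $U$. Suppose $p_a\in[z,2z)$ with $z$ excluded. At least $3p_an/8$ vertices of $a$ are neither isolated nor altered. One of them, $i$, satisfies $p_au_i^2\le\frac8{3n}\sum_{i'\in a}u_{i'}^2$.

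Among the vertices within $r_z$ of $i$, at least $16k^2zn$ are unaltered and lie in blocks of mass at least $8kz$. One of them, $j$, satisfies $u_j^2\le\tau^2/(16k^2z)$. Draw an arrow from $a$ to the block $a'$ of $j$. Then
$$p_{a'}\ge4kp_a,\qquad d(a,a')\le\tfrac54r_z+u_i+u_j.$$
Summing over all arrows gives $\Gamma^2:=\sum_ap_ad(a,a')^2\le C(\tau^2+\delta^2)$.

Let $h(a)$ be the block reached by following arrows from $a$ as long as possible. Masses grow by a factor of at least $4k$ along each arrow. So for every block with an arrow,
$$\sqrt{p_a}\,d(a,h(a))\le\sqrt{p_a}\,d(a,a')+\Gamma/\sqrt k.$$
Hence $\sum_ap_ad(a,h(a))^2\le4\Gamma^2$.

Set $U'_{ab}=U_{h(a)h(b)}$. The mass of each surviving block grows by a factor of at most $5/4$. Replacing first the rows and then the columns therefore gives $\|U'-U\|\le C\Gamma$. Blocks lighter than the smallest scale neither send nor receive arrows. ∎

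Let $w$ be weights on the scales with sum at most one. A $k$-block graphon has *cost at most $\ell$* if each of its block masses is below $2\delta^2/k$ or lies in $[z,4z)$ for a scale with $w(z)\ge e^{-\ell}$. In the next lemma, all $k$-block graphons take values in $[0,\Lambda]$.

**Lemma 7.2.** *Given $w$, a $k$-block graphon $X$, $R>0$ and $\theta\in(0,1/2]$, there is a finite family of $k$-block graphons, with weights of sum at most one, that has the following property. For every $V$ of cost at most $\ell$ with $\delta_2(X,V)\le R$, some member $Y$ has weight at least $\exp(-C_\theta k^2-2k\ell)$ and satisfies*
$$\delta_2(Y,V)\le C(\sqrt\theta R+\delta).$$
*Only $C_\theta$ depends on $\theta$.*

*Proof.* We first find a sparse coupling, by an argument similar to one in [Pik10]. For couplings $\pi,\pi'$ of the block masses of $X$ and $V$, put
$$K(\pi,\pi')=\sum\pi_{aa'}\pi'_{bb'}(X_{ab}-V_{a'b'})^2.$$
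Let $\pi$ be optimal, and let $\pi'$ be a vertex of the transportation polytope minimizing $K(\cdot,\pi)$. Then $\pi'$ has at most $2k$ nonzero entries, and $K(\pi',\pi)\le R^2$.

Draw $(a,a')$ and $(b,b')$ independently from $\pi'$. Using $\pi$, draw $\tilde a$ given $a'$ and $\tilde b'$ given $b$. Each of the three terms in
$$X_{ab}-V_{a'b'}=(X_{ab}-V_{a'\tilde b'})+(V_{a'\tilde b'}-X_{\tilde ab})+(X_{\tilde ab}-V_{a'b'})$$
has $L_2$ norm at most $R$. Thus $K(\pi',\pi')\le9R^2$.

Call the nonzero entries $u=(a,a')$ of $\pi'$ *cells*, with masses $q_u$. Let $E=V-X$ on pairs of cells, and put $|E_u|^2=\sum_vq_vE_{uv}^2$. Then $\sum_uq_u|E_u|^2\le9R^2$.

Set $\tilde q_u=0$ if $q_u|E_u|^2\le\theta R^2/k$, or if $u$ lies in a block of $V$ of mass below $2\delta^2/k$. Otherwise obtain $\tilde q_u$ by rounding $q_u$ down to a power of $1-\theta$. Shrink each cell to mass $\tilde q_u$, and add $E$ to $X$ only on pairs of shrunken cells. The squared distance from the result to $V$ is at most
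$$2\sum_u(q_u-\tilde q_u)|E_u|^2\le C(\theta R^2+\delta^2).$$
The vector $(\sqrt{\tilde q_u\tilde q_v}E_{uv})$ lies in a Euclidean ball of radius $3R$ and dimension at most $4k^2$. Round it to a $\sqrt\theta R$-net of symmetric arrays, of size $e^{C_\theta k^2}$. Let $Y$ be a $k$-block graphon nearest to the resulting step function. This projection at most doubles the distance to $V$.

It remains to describe the nonzero masses $\tilde q_u$. Let $u_0$ be the largest cell in the same block of $V$ as $u$, and let $z$ be a scale certifying the cost of that block.

- If $q_u\ge\theta q_{u_0}/(36k)$, then $q_u/z\in[\theta/(36k^2),4]$.
- Otherwise $q_u|E_{u_0}|^2\le\theta R^2/(4k)$, so $|E_{u_0}|\le|E_u|/2$. Hence $d=|E_u-E_{u_0}|$ satisfies $q_ud^2/R^2\in[\theta/(4k),21]$. The entries of $V$ cancel in $E_u-E_{u_0}$, so $d$ is one of the at most $k^2$ distances between rows of $X$.

Thus $\tilde q_u$ is specified by an anchor, either $z$ or $R^2/d^2$, and one of $C_\theta\log k$ offsets. Choose the anchors $z$ according to $w$ and all other data uniformly, including the block of $X$ containing each cell. Discard infeasible descriptions. The description of $Y$ receives the claimed weight. ∎

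**Learning the Scales.** Let $L$ be the first index with $\eta_L\le\delta^2$, and put $\varepsilon_t=\varepsilon2^{t-L-2}$.

Suppose first that $k\le\sqrt n$. Apply Proposition 4.1 to the protocol that tests each scale $z$ on $Q_t$ in the first round $t\le L$ with $40\eta_t\le\beta_z$, if there is one. Each round reports at most four bits. Since $\varepsilon_t\eta_tn\ge k^22^{L-t-4}$, the delay $s=L-t^*$ satisfies $\mathbb Es\le C$.

Let $\mathcal F$ be the set of scales reported as flagged. Let $\operatorname{rk}(z)\ge1$ be the position of $z$ counted from the nearer end of the list of scales. Put
$$w(z)=\frac{1[z\in\mathcal F]}{2\max\{1,|\mathcal F|\}}+\frac1{8\operatorname{rk}(z)^2}.$$

Apply Lemma 7.1 to $U=\gamma Q^*$ and the scales tested by time $t^*$. It gives $|\mathcal F|\le Ck(\log k+\sigma^2/\delta^2)+4s$. Every other scale has $\beta_z<40\cdot4^s\delta^2$, and so has rank $O(s+\log k)$. Thus $V=U'/\gamma$ has cost at most $\ell=C\log(k+s+\sigma^2/\delta^2)$. In particular,
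$$\delta_2(V,W)\le C(\sigma+\delta),\qquad \mathbb E[\ell]\,\delta^2/k\le C(\sigma^2+\delta^2).\tag{6}$$

If $k>\sqrt n$, skip this step and take $w$ uniform and $V=Q^*$. Then $\ell\le C\log\log(kn)\le Ck$, so (6) still holds.

**Refinement.** Let $X_0=1$ and $\delta_t^2=k^2/(n\varepsilon_t)$. In round $t\le L$, mix the families of Lemma 7.2 for $X=X_{t-1}$ and $R=2^i\delta_t$, $i\ge0$, with weights $2^{-i-1}$. Select $X_t$ by Lemma 5.3 with budget $\varepsilon_t$. The two phases together use budget at most $\varepsilon$.

Condition on the first phase and put $e_t=\delta_2(X_t,V)$. The least radius $R\ge e_{t-1}$ is at most $2e_{t-1}+\delta_t$. Using $i\delta_t^2\le\theta R^2+C_\theta\delta_t^2$, we obtain
$$\mathbb Ee_t^2\le C\theta\,\mathbb Ee_{t-1}^2+C_\theta\big(\sigma^2+(1+\ell/k)\delta_t^2\big).$$
Fix $\theta$ so that $C\theta\le1/4$. Since $\delta_t^2=2^{L+2-t}\delta^2$ and $4^{-L}\le C\delta^2$, the recursion gives $\mathbb Ee_L^2\le C(\sigma^2+(1+\ell/k)\delta^2)$. Output $X_L$ and apply (6). ∎

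## 8 Proof of Theorem 3.2

Sample $Q^*$ from a near-optimal approximation with masses at least $p$. Then move the vertices of every block with fewer than $pn/2$ members into the largest block. The expected fraction moved is at most $kpe^{-np/8}\le8k/n$. Now all blocks have at least $pn/2$ vertices, and
$$\mathbb E\sigma^2\le C(a_{k,p}^2+s_n^2+k/n+\sigma_0^2).$$

Put $J=c_1\sqrt\nu$ and $\theta=e^{-J}$, where $c_1$ is a small constant. We may assume that $J$ is large. Let $T$ be the first index with $\eta_T\le\max\{\theta,p/2000\}$. Then $T\le2J$ and $\eta_T\ge cp$.

**Definitions and Notation.** A *dictionary* is a symmetric function $B:\Omega^2\to[0,2\Lambda]$ on a finite set. A labeling $\lambda:[n]\to\Omega$ gives the matrix $B^\lambda_{ij}=B(\lambda_i,\lambda_j)$.

An *extension of size $m$* has label set $\Omega\times[k]$. It specifies a set $I\subseteq[k]$ with $|I|\le m$, and symmetric values in $\theta\mathbb Z\cap[0,2\Lambda]$ for the pairs $(a,b)$ meeting $I$. Between $(\omega,a)$ and $(\omega',b)$ it uses the specified value if there is one, and $B(\omega,\omega')$ otherwise. There are at most $e^{CmkJ}$ such extensions.

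**Lemma 8.1.** *Let $U=\gamma Q^*$. Let $S\subseteq\Gamma$ with $S$ being $\eta$-large, and suppose $|Q_i-U_i|\le v$ for all $i\in\Gamma$. Put $E=\|B^\lambda-Q\|_S$.*

1. *If $\eta\le p/4$, some $\lambda'$ agreeing with $\lambda$ on $S$ satisfies*
$$\|B^{\lambda'}-Q\|_\Gamma^2\le(1+C\eta/p)E^2+C\eta v^2.$$
2. *Some extension $B'$ of size $C(\eta/p+\log2T)$ has a labeling $\lambda'$ with*
$$\|B'^{\lambda'}-Q\|_\Gamma^2\le(1+1/T)\big(E^2+C\eta(v^2+\theta^2)\big).$$

*Proof.* Let $\phi_a$ be the fraction of block $a$ outside $S$. In each block with $\phi_a\le1/2$, choose a uniformly random injection $g$ from the part outside $S$ to the part inside $S$. Let $g$ be the identity on $S$, and put $\lambda'=\lambda\circ g$.

Since $U_{ij}=U_{g(i)g(j)}$, the squared error on a pair in $\Gamma^2\setminus S^2$ from these blocks is at most
$$3(B^\lambda-Q)_{g(i)g(j)}^2+3(Q-U)_{g(i)g(j)}^2+3(Q-U)_{ij}^2.$$
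The last two terms contribute $O(\eta v^2)$ in total. Indeed, $g$ is at most two-to-one, and each such pair has an endpoint outside $S$.

A pair of $S^2$ in blocks $a,b$ is the image of at most three other pairs. The probability that it is the image of any other pair is at most $2(\phi_a+\phi_b)$. So its contribution to $E^2$ is multiplied, in expectation, by at most $1+18(\phi_a+\phi_b)$. Since $\phi_a\le2\eta/p$, this proves (1).

For (2), also put each block in $I$ independently with probability $\min\{1,18\phi_a\}$. Use the true block as the second label, and the rounded entries of $U$ as the specified values. The expected multiplier becomes
$$(1-18\phi_a)_+(1-18\phi_b)_+(1+18\phi_a+18\phi_b)\le1.$$
The blocks in $I$ have expected total mass at most $18\eta$, so they contribute $O(\eta(v^2+\theta^2))$ in expectation. Finally, $\mathbb E|I|\le36\eta/p$. By Chernoff's bound, the size limit fails with probability at most $1/(T+1)$. Condition on the limit holding. ∎

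We now describe a protocol for Proposition 4.1 and analyze it up to time $t^*$. Let $v_t$ be the least nonnegative number exceeded by at most $\eta_tn$ of the values $|Q_i-U_i|$. Sorting these values gives
$$\tfrac34\sum_t\eta_tv_t^2\le\|Q-U\|^2\le C\sigma^2.\tag{7}$$
There is a $41\eta_t$-large set $\Gamma_t$ on which $Q_t=Q$ and $|Q_i-U_i|\le v_t$.

**Learning the Entries.** Let $B_0$ be the zero dictionary on one label. In round $t\le T$, send the extension $B_t$ of $B_{t-1}$, of size $C(\eta_t/p+\log2T)$, that minimizes
$$E_t=\min\{\|B_t^\lambda-Q_t\|_S:\ \lambda\text{ a labeling},\ S\text{ is }41\eta_t\text{-large}\}.$$
Apply Lemma 8.1(2) with $\Gamma=\Gamma_t$ and the previous optimal set intersected with $\Gamma_{t-1}\cap\Gamma_t$. For $t=1$ use the empty set and $E_0=0$. This gives
$$E_t^2\le(1+1/T)\big(E_{t-1}^2+C\eta_t(v_t^2+\theta^2)\big).$$
By (7), $E_T\le C(\sigma+\theta)$.

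In round $T$, also send a dictionary $B$ on $[k]$. Its off-diagonal entries must equal $B_T(\omega_a,\omega_b)$ for some $\omega_1,\dots,\omega_k\in[k]^T$, and its diagonal entries must be multiples of $\theta$. Choose $B$, a labeling $\lambda_T$ and a $205\eta_T$-large set $S$ to minimize $E_T'=\|B^{\lambda_T}-Q_T\|_S$.

We claim that $E_T'\le C(\sigma+\theta)$. Intersect the optimal set for $E_T$ with $\Gamma_T$. On this intersection, $B_T^\lambda$ is within $C(\sigma+\theta)$ of $U$. Blocks with fewer than half of their vertices in it cover at most $164\eta_Tn$ vertices. For every other block $a$, let $\omega_a$ be the label of a random vertex of $a$ in the intersection. In expectation, this multiplies the squared error between distinct blocks by at most four. Round the diagonal from $U$, use the true blocks as labels, and intersect with $\Gamma_T$. This proves the claim.

**Learning the Masses.** If $\theta\ge p/2000$, let $L=T$. Otherwise let $L$ be the first index with $\eta_L\le C_2k/N$, for a large constant $C_2$. In this case $L\ge T$, because $k/N=p/\nu$ and $\nu$ is large.

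For $T<t\le L$, choose $\lambda_t$ and a $205\eta_t$-large set $S$ to minimize $E_t'=\|B^{\lambda_t}-Q_t\|_S$, subject to changing at most $1025\eta_tn$ labels of $\lambda_{t-1}$. The previous optimal set intersected with $\Gamma_{t-1}\cap\Gamma_t$ is $1025\eta_t$-large. So Lemma 8.1(1) gives
$$E_t'^2\le(1+C\eta_t/p)E_{t-1}'^2+C\eta_tv_t^2.$$
Since $\sum_{t>T}\eta_t\le p$, every $E_t'$ is $O(\sigma+\theta)$.

Let $h_t$ be the vector of label frequencies of $\lambda_t$, rounded down to multiples of $\eta_t/k$. Send $h_T$ in round $T$, and send $h_t-h_{t-1}$ in each later round. These increments are lattice points in an $\ell_1$ ball of radius $C\eta_t$, so $|\mathcal M_t|\le e^{Ck}$ for $t>T$.

Form the graphon with entries $B$ whose mass vector is nearest to $h_L$ in $\ell_1$, and output its normalization.

**Budgets and Error.** For $t\le T$ take $\varepsilon_t=4\log(|\mathcal M_t|T/\theta)/(\eta_tn)$. Then $\mathbb P(t^*<T)\le\theta$. There are at most $e^{Ck(T\log k+J)}$ choices of $(B,h_T)$, so
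$$\frac1\varepsilon\sum_{t\le T}\varepsilon_t\le\frac C\nu\Big(TJ+\frac p{\eta_T}\big(J\log2T+T\log k\big)\Big)\le\frac{CJ^2}\nu\le\frac12.$$
Here we used $(p/\eta_T)\log k\le(p/\eta_T)\log(1/p)\le CT$ and took $c_1$ small.

For $t>T$ take $\varepsilon_t=\varepsilon2^{t-L-2}$. If $C_2$ is large, round $t$ fails with probability at most $\exp(-2^{L-t})$.

When $t^*\ge T$, the messages after time $t^*$ change $h$ by only $O(\eta_{t^*})$. By (2), the squared error is then $O(\sigma^2+\theta^2+\eta_{t^*})$. Finally,
$$\mathbb E[\eta_{t^*}1_{t^*\ge T}]\le C\eta_L\le C(\theta+k/N).\qquad∎$$

## 9 Proof of Proposition 3.4

Put $\theta=(\mathcal R_0+k/N)^{1/4}+e^{-c_1\nu}$ and $\tau=\theta^{3/2}$, where $c_1$ is small. We may assume that $\theta$ is small. Then $N/k\ge k$, and $k\log^2(k/\tau)$ is at most a small constant times $\theta N$. By Markov's inequality, $\sigma\le c\tau$ except with probability $O(\theta)$. Assume this, and use $\hat\rho=\rho$ in Lemma 5.2.

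A *move* specifies:

- a map $h:[k]\to[k]$ and a set $I\subseteq[k]$;
- new block masses that are multiples of $1/\lceil k/\tau^2\rceil$;
- new entries in $\tau\mathbb Z\cap[0,\Lambda]$ for the diagonal and the pairs meeting $I$.

Applied to a $k$-block graphon $X$, it uses $X_{h(a)h(b)}$ for all other entries. Give the move weight $\exp(-\theta N-C|I|k\log(1/\tau))$. These weights sum to at most $e^{-\theta N/2}$.

A *word* is a finite sequence of moves applied to the constant graphon. Its weight is the product of their weights. Score a word of length $t$ ending at $X$ by the least integer $m$ for which some $Q\in\mathcal Q$ and $S$ satisfy
$$|S^c|\le m,\qquad\operatorname{def}(Q,S)\le\tau^2,\qquad D_{m/n}(X,Q)\le C_3t\tau.$$
The score is at most $n$. It has sensitivity one, since a rewired vertex can be deleted from $S$. Sample a word with probability proportional to its weight times $e^{-\varepsilon m/2}$, and output its endpoint. Comparison with the empty word shows that $t\le2/\theta$ except with probability $2e^{-N/2}$.

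By Lemma 5.2, a word with score $m$ satisfies $e:=D_{2m/n}(W,X)\le(C_3t+C)\tau$. Let $\pi$ attain this distance, and let $p_a$ be the block masses of $W$. Independently for each block $a$, set $h(a)=a'$ with probability $\pi_{aa'}/p_a$, and put $a$ in $I$ with the remaining probability.

The expected squared error on off-diagonal pairs avoiding $I$ is at most $e^2$. By Chernoff's bound, $|I|\le C(m/(np)+\log(1/\tau))$ with probability at least $1-\tau$. Rounding the remaining data from $W$, we find a move of this size whose endpoint is within $e+C\tau$ of $W$ in $\delta_2$.

For large $C_3$, the extended word has score zero, as witnessed by $(Q^*,[n])$. Since $\log(1/\tau)\le2c_1\nu$, the added move has weight at least $\exp(-2\theta N-\varepsilon m/4)$. Appending one such move to each word is an injective map. Hence the words with $m\ge12\theta n$ have total probability at most $e^{-\theta N}$.

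Outside events of probability $O(\theta)$, the squared error is therefore $O(\tau^2/\theta^2+\theta)=O(\theta)$. ∎

## 10 Proof of Theorem 3.3

Let $\mathcal F$ be a family of graphons with pairwise squared distances at least $\alpha$. The risk is $\Omega(\alpha)$ under either of the following conditions.

- **(F)** $|\mathcal F|\ge16$, and all the graph distributions have KL divergence at most $\frac14\log|\mathcal F|$ from one fixed distribution.
- **(P)** $|\mathcal F|\ge2$, all members agree outside the rows and columns of one set of measure $\eta$, and $16\eta N\le\log|\mathcal F|$.

The first is Fano's inequality. The second is a packing argument in the style of [HT10]. Isolating the vertices whose labels fall in the set produces a graph with the same law for every member. With probability at least $7/8$, this affects at most $8\eta n$ vertices. So a private algorithm identifies the member with average probability at most $1/8+e^{8\eta N}/|\mathcal F|<5/6$.

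For a symmetric step function $M$ with $|M|\le1$, split each block into two equal halves with signs $s=\pm1$, and put $W_M=1+ss'M$. This graphon is normalized and bounded by $2$. Moreover, $\delta_2(W_M,W_{M'})\ge\delta_2(|M|,|M'|)$. Assume first that $k$ exceeds a large constant.

**Varying the Entries.** We use a packing modulo permutations, as in [MS18]. Let $j=\lfloor k/4\rfloor$ and let $m\ge2$ be an integer. A random matrix in $\{1/m,2/m,\dots,1\}^{j\times j}$ agrees with a fixed one in more than $3j^2/4$ places with probability at most $m^{-cj^2}$. A greedy choice therefore gives $m^{\Omega(j^2)}$ matrices $B$, any two of which agree in at most $3j^2/4$ places under all row and column permutations.

Let $0<\eta\le1/8$ with $\eta\ge2jp$, and let $a\in(0,1]$. Take $j$ light blocks of mass $\eta/j$ and $j$ heavy blocks of mass $(1-\eta)/j$. Let $M$ have entries $\pm aB_{uv}$ between light and heavy blocks, and zero elsewhere. Then $W_M$ belongs to the class.

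Couple two such functions. The light–heavy pairs of the first have measure $\eta(1-\eta)$. By Birkhoff's theorem, at most three quarters of this measure meets light–heavy pairs of the second with the same absolute value. At most $\eta^2$ meets heavy–light pairs. Hence $\alpha\ge c\eta a^2/m^2$.

For (P), take $a=1$, $\eta=\min\{1/8,\max\{2jp,k^2/N\}\}$ and $m=\lceil e^{C(1+\nu)}\rceil$. This gives the bound $c\min\{1,k^2/N\}e^{-C\nu}$. Note that $\nu\le1/4$ when $k^2\ge N$.

For (F), take $m=2$ and $\eta=1/8$, and write $W_M=1+a\Phi$. Choose the signs so that $(\pm B_{uv})$ has operator norm $O(\sqrt j)$, which holds with positive probability for random signs. We use a second moment bound, in the spirit of [BMNN16].

Draw two independent labelings by the $4j$ blocks. Let $\hat\mu$ be the empirical distribution of the $n$ pairs of labels, let $\mu$ be their law, and put $f=d\hat\mu/d\mu-1$. The kernel $\Psi=\Phi\otimes\Phi$ has zero diagonal, zero row integrals, entries bounded by one, and operator norm $O(1/j)$ on $L_2(\mu)$. With $\lambda=a^2\rho/(1-\rho)$, the $\chi^2$ divergence from the Erdős–Rényi graph $G(n,\rho)$ satisfies
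$$1+\chi^2=\mathbb E\prod_{i<i'}(1+\lambda\Psi_{ii'})\le\mathbb E\exp\big(\tfrac12\lambda n^2\langle f,\Psi f\rangle_\mu\big).\tag{8}$$

Let $K=\mathrm{KL}(\hat\mu\|\mu)=\int((1+f)\log(1+f)-f)\,d\mu$. Split $f=f_1+f_2$ with $f_2=f1_{f>\sqrt j}$. The integrand is at least $f^2/(3\sqrt j)$ where $f\le\sqrt j$, and at least $\frac14f\log j$ elsewhere. Therefore
$$\langle f,\Psi f\rangle_\mu\le\frac Cj\|f_1\|_2^2+4\|f_2\|_1\le\frac{CK}{\log j}.$$
On an alphabet of size $d$, $\mathbb Ee^{unK}\le(1-u)^{-(d-1)}$ for $0\le u<1$ [Agr20]. Here $d=16j^2$. So if $a^2\le c\log j/(\rho n)$, then $\log(1+\chi^2)$ is at most a small constant times $j^2$. The same holds if $a^2\le cj^2/(\rho n^2)$, because $|\Psi|\le1$. Since $\mathrm{KL}\le\log(1+\chi^2)$, (F) gives the bound $c\min\{1,\sigma_0^2\}$.

**Varying the Masses.** We perturb block masses, as [KTV17] do without privacy. Now let $j=2\lfloor k/4\rfloor$. With positive probability, a random symmetric $M\in\{0,1\}^{j\times j}$ has two properties:

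1. Any two rows differ in at least $j/3$ places.
2. For all permutations $g,g'$, the fraction of pairs with $M_{ab}\ne M_{g(a)g'(b)}$ is at least half the fraction of points moved by $g$, minus $1/100$.

The first follows from Hoeffding's inequality. For the second, each moved row contributes at least $(j-1)/2$ disagreements in expectation, and each random bit affects at most four pairs. McDiarmid's inequality gives failure probability $e^{-cj^2}$ for each of the $(j!)^2$ choices.

For $t\le1/1000$, give the blocks masses $(1+t\omega_1,1-t\omega_1,1+t\omega_2,\dots)/j$. Here $\omega$ ranges over a code in $\{\pm1\}^{j/2}$ with $e^{\Omega(j)}$ words and distance $\Omega(j)$. Any coupling of two such mass vectors has off-diagonal mass $o\ge ct$.

If $o\le1/6$, property 1 shows that the coupling has squared error at least $o((1-t)/3-1/6)\ge o/7$. If $o>1/6$, divide the coupling by $1+t$ and complete it to one with uniform marginals. Birkhoff's theorem and property 2 show that the original squared error is at least $(o-t)/2-1/100-2t\ge1/20$. In both cases $\alpha\ge ct$.

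The corresponding graphons $W_M$ belong to the class and can be arranged to agree outside a set of measure $t$. Their graph distributions have KL divergence at most $nt^2$ from the one with uniform masses. Take $t=c\min\{1,k/N\}$ in (P) and $t=c\sqrt{k/n}$ in (F).

**Bounded $k$.** For $t\le1/12$, let $g_\pm$ equal $1$ on $[0,1/3\pm t)$ and $-1/2$ elsewhere. The two-block graphons
$$W_\pm(x,y)=1+g_\pm(x)g_\pm(y)-9t^2/4$$
are normalized and belong to the class. Their common largest value is taken on sets whose measures differ by $4t/3$, and it exceeds their other values by at least $3/4$. Hence $\alpha\ge3t/4$. Condition (P) applies with $t=c\min\{1,1/N\}$, and Le Cam's two-point bound applies with $t=c/\sqrt n$.

Finally, compare $1+ass'$ with the constant graphon. As in (8), for independent signs $\xi_i$,
$$1+\chi^2\le\mathbb E\exp\Big(\tfrac\lambda2\big(\textstyle\sum_i\xi_i\big)^2\Big)\le(1-\lambda n)^{-1/2}.$$
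Le Cam's bound applies with $a^2=c\min\{1,1/(\rho n)\}$. For bounded $k$, these three bounds cover all terms of the theorem. ∎
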